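# Markov's theorem for families of links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the space of oriented links in $\mathbf R^3$ has the weak homotopy type of a countable category, whose objects are braids and whose morphisms are partial closures. Its fundamental groupoid is generated by the over $L$–moves of Lambropoulou and Rourke, and one kind of relation, a square, suffices. Their one-move Markov theorem is recovered on passing to path components. The same results hold in handlebodies. Finally we show that links in a closed orientable 3–manifold are classified by over $L$–moves and positive band moves alone.

## 1 Overview

By Markov's theorem, two braids close to isotopic links exactly when they are related by conjugations and stabilizations [Bi]. Lambropoulou and Rourke [LR1, Theorem 2.3] replaced these by the *$L$–move*, which has an over version $L_o$ and an under version $L_u$. Either theorem computes the set of path components of the space $\mathcal L$ of oriented links in $\mathbf R^3$. Our main result describes the space itself.

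Join some of the bottom endpoints of a braid to the corresponding top endpoints by arcs passing in front. If the result is again a braid, we regard this *partial closure* as a morphism. The braids then form a discrete category $\mathfrak B$, and the morphisms which close a single strand turn out to be the inverse $L_o$–moves. In §4 we prove that

> *closure induces a weak homotopy equivalence from the classifying space of $\mathfrak B$ to $\mathcal L$.*

We also find all the relations among the moves. Suppose that closing the $i$th strand of a braid, or the $j$th, or both, always gives a braid. The two orders of closing form a *square* of $L_o$–moves. We prove that

> *two sequences of $L_o$–moves describe homotopic isotopies if and only if they differ by cancellations and squares.*

This presents the motion group [Go] of every oriented link in terms of braids. In §5 we extend both statements to handlebodies. We then sharpen the theorem for closed orientable 3–manifolds ([LR1, Theorem 5.10], [LR2, Theorem 3]): $L_u$–moves, loop conjugations and negative band moves can all be omitted.

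Markov's theorem has been carried over to open books [Sk], handlebodies [HL], rational surgery [DL], transverse links [OS], book links [ABD] and, using iterated partial closures, oriented tangles [BC]. All these results classify objects up to isotopy. At that level, the sufficiency of $L_o$–moves in $\mathbf R^3$ already follows from an argument of Häring-Oldenburg recorded in [LR2, Lemma 4], and the usual proofs implicitly convert a given isotopy into moves. What is new here, as far as we know, is the complete set of relations and the description of the whole homotopy type. Individual components of $\mathcal L$ have been studied by quite different means, through decompositions of the link complement [Bu], [BB].

The proofs rest on a braiding process which cuts a link along parallel vertical planes. Once there are enough cuts to produce a braid, further cuts can be made one strand at a time, independently in different planes, and every stage is a braid. Local choices can therefore be patched over any parameter space, and no singularities of diagrams have to be listed. The cuts are relatives of the saw-teeth of [Bi], [LR1] and of Morton's threadings [Mo]. Resolving a space by auxiliary choices is a standard device; compare [GR], [BB].

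## 2 Braids, partial closures and the $L$–moves

We work smoothly, rounding corners where necessary, in the box $W=[0,1]\times[0,3]\times[0,1]$ with coordinates $(x,y,z)$. The face $y=0$ is the *front*, $z$ is the *height*, and the image of a set under $p(x,y,z)=(x,y)$ is its *plan*. We take $\mathcal L$ to be the space of non-empty, oriented, unparametrized links in the interior of $W$, with the $C^\infty$ topology.

Our tangles enter $W$ at $n$ points of the top face and leave at the $n$ points of the bottom face directly below. These endpoints have $y=1$ and are numbered from left to right. During an isotopy a pair of corresponding endpoints may slide sideways, keeping its place in the order. When convenient we draw the endpoints straight forward to $y=0$.

A *braid* is the isotopy class of a tangle along which $z$ decreases. By Artin's theorem, two such descending tangles which are isotopic are isotopic through descending tangles, so the braids on $n$ strands form the usual group $B_n$ [Bi].

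**Definition 2.1 ([LR1]).** Choose a point of a braid which is visible from the front, pull it forward, and cut the strand there, placing the two ends side by side. Continue the incoming end straight down to the bottom, and join the outgoing end straight up to the top, both in front of everything else. This creates a new pair of corresponding endpoints and is called an *$L_o$–move*. We count the position of the new pair as part of the move.

For $\beta\in B_n$ and $J\subset\{1,\dots,n\}$ we define the *partial closure* $\mathrm{cl}_J\beta$ as follows. For each $j\in J$, join the $j$th bottom endpoint to the $j$th top endpoint by the path which runs forward along the bottom, up the front and back along the top. Then push these paths into the interior of $W$.

**Lemma 2.2.** *The tangle $\mathrm{cl}_j\beta$ is a braid $\alpha$ if and only if $\beta$ arises from $\alpha$ by an $L_o$–move in position $j$.*

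**Proof.** Closing the new pair clearly undoes an $L_o$–move. Suppose conversely that $\mathrm{cl}_j\beta$ is a braid.

Identify the exterior of $\beta$ with $S\times[0,1]$, where $S$ is the punctured bottom face. Let $a\subset S$ be the straight arc from a point $c$ of the front edge to the $j$th puncture $q$. Let $b$ be the corresponding arc in the top face, carried down to $S$. It runs from $c$ to a puncture $q'$, and $q'\ne q$ because $\mathrm{cl}_j\beta$ has no closed component.

Write $\pi_1S=A*\langle g\rangle$, where $A=\pi_1(S\setminus a)$ and $g$ is the loop along $a$ around $q$. Let $g'$ be the loop along $b$ around $q'$. Closing the strand adds a 2–handle to the exterior, with relator $r=g^{-1}g'$. Since the result is a braid, $A$ maps isomorphically onto the quotient. Hence $r$ has the same normal closure as $g^{-1}u$ for some $u\in A$. By a theorem of Magnus [LS, Proposition II.5.8], two elements of a free group with the same normal closure are conjugate up to inversion. So the cyclically reduced form of $r$ contains exactly one letter $g^{\pm1}$.

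Isotope $b$ to cross $a$ the least possible number $N$ of times, and suppose that $N>0$. Put the base point beside $c$, on the side of $a$ where $b$ starts. Reading off the crossings gives
$$r=g^{-1}vmv^{-1},\qquad v=u_0g^{e_1}u_1\cdots u_{N-1}g^{e_N},$$
with $e_i=\pm1$, $u_i\in A$ and $1\neq m\in A$. If $e_i=-e_{i+1}$ then $u_i\ne1$, since there are no bigons.

We claim also that $u_0\ne1$. Otherwise the part of $b$ before the first crossing bounds, with part of $a$, a disc containing no puncture except possibly $q$. If $q$ is not in the disc, we can reduce $N$. If it is, then $b$ enters the disc at the first crossing and can leave it only by crossing $a$ in the opposite sense, which produces a bigon. Thus no letter $g^{\pm1}$ cancels in $r$, even cyclically. There are $2N+1$ of them, a contradiction.

So $a$ and $b$ meet only at $c$. By a level-preserving isotopy, shrink their copies at the middle level to two short segments at $c$. Then hold $a$ in this position throughout the lower half of the box, and $b$ throughout the upper half. One strand now runs vertically, just behind the front, from the middle level to the $j$th bottom endpoint. Beside it another comes down vertically from the $j$th top endpoint to the middle level. This is the result of an $L_o$–move on the braid obtained by deleting these two vertical arcs and joining the free ends. $\Box$

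**Definition 2.3.** The category $\mathfrak B$ has the elements of $\coprod_{n\ge1}B_n$ as objects. A morphism $\beta\to\alpha$ is a set $J$ with $\mathrm{cl}_J\beta=\alpha$, and morphisms are composed by closing successively. We write $|\mathfrak B|$ for the classifying space.

The *Markov complex* $\mathfrak M$ has a $k$–cube for each pair $(\beta,K)$ such that $|K|=k$ and $\mathrm{cl}_J\beta$ is a braid for every $J\subset K$. Its two faces in the direction $j\in K$ are $(\beta,K\setminus j)$ and $(\mathrm{cl}_j\beta,K\setminus j)$, suitably renumbered.

Dividing each $k$–cube into $k!$ simplices makes $\mathfrak M$ a subcomplex of $|\mathfrak B|$. Its vertices are the braids, its edges are the $L_o$–moves by Lemma 2.2, and its 2–cells are the squares of §1. We can now state the main theorem.

**Theorem 2.4 (Markov theorem for families).** *Closure of braids extends to a map $\mathcal C:|\mathfrak B|\to\mathcal L$ with the following properties.*

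*(a) $\mathcal C$ is a weak homotopy equivalence.*

*(b) The restriction of $\mathcal C$ to $\mathfrak M$ is bijective on $\pi_0$. At every base point it is bijective on $\pi_1$ and surjective on all $\pi_k$.*

**Corollary 2.5.** *Every isotopy between the closures of two braids is homotopic to one given by a sequence of $L_o$–moves and their inverses. Two sequences give homotopic isotopies if and only if they are related by inserting or deleting a move next to its inverse, and by passing across squares. In particular, the motion group $\pi_1(\mathcal L,\mathcal C(\beta))$ is the edge-path group of $\mathfrak M$ at $\beta$.*

## 3 The braiding process

We shall leave the link where it is and record the places at which it is to be opened.

**Definition 3.1.** A *tether* for a link $L$ is an embedded arc from a point of $L$, its *foot*, to an interior point of the front. It is transverse to the front and otherwise misses $L$ and $\partial W$. It carries a vector field $\nu$, nowhere tangent to the arc. At the foot $\nu$ is the unit tangent of $L$. At the other end $\nu$ lies in the front and does not point straight down.

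A *tethered link* $(L,T)$ is a link with a finite set $T$ of disjoint tethers whose front ends have distinct $x$–coordinates.

To *open* $(L,T)$, thicken each tether to a thin band in the direction $\nu$, and replace the short arc of $L$ in the band by the two long sides. On the front, continue the incoming side straight down and join the outgoing side straight up to the top. The condition on $\nu$ keeps these two segments apart. The isotopy class of the resulting tangle, the *opening*, is a locally constant function of $(L,T)$. Forgetting tethers amounts to taking the corresponding partial closure. We call $T$ a *braiding set* if the opening is a braid.

Some tethers are particularly simple. Say that $L$ is *set back* if it lies in $y\ge1$, and its points with $y=1$ are non-degenerate minima of $y$ with distinct $x$–coordinates. At such a point, provided the tangent is not straight down, the perpendicular to the front with constant $\nu$ is a tether. We call it a *pin*. A *pinned link* is a set-back link together with some of its pins.

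**Lemma 3.2.** *For each braid $\beta$, the space of tethered links with opening $\beta$ is weakly contractible. So is the subspace of pinned links.*

**Proof.** We first show that the space of tangles isotopic to $\beta$, with fixed ends, is weakly contractible. We use Hatcher's theorem that the group of diffeomorphisms of a ball or handlebody fixing the boundary is contractible [H1], [H2].

By isotopy extension, $\mathrm{Diff}(W\text{ rel }\partial)$ fibres over this space of tangles. The fibre is equivalent to the subgroup fixing $\beta$ pointwise. An element of this subgroup rotates the normal planes along each strand, which gives a point of $(\Omega SO(2))^n\simeq\mathbf Z^n$. These $n$ integers vanish, because the linking number of a strand with a parallel copy is preserved. So the subgroup is equivalent to the diffeomorphism group, rel boundary, of the exterior of $\beta$. The exterior is a handlebody, and the assertion follows.

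Next, forgetting $L$ is a fibration from tethered links to systems of $n$ framed arcs attached to the front. The base is weakly contractible. Indeed, shrinking the arcs leaves $n$ points of the front with increasing $x$–coordinates, each with an inward direction and a vector $\nu$ that does not point down, and these are contractible choices. Take the fibre over $n$ short straight arcs. Removing small neighbourhoods of the arcs, and sliding the ends to the top and bottom, identifies it up to weak equivalence with the space of tangles above.

For pinned links, the feet and the germs of $L$ at them again form a contractible set of choices. Fix these, and push any other points with $y=1$ slightly back. What remains is the same space of tangles, now in the box $y\ge1$. $\Box$

The next definition describes pinned links which are visibly braids.

**Definition 3.3.** A pinned link $(L,T)$ is *descending* if each component has a pin in $T$, and there is a smooth function $h$ with $h'<0$ on the compact arcs obtained by cutting $L$ at the feet, such that:

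1. if two points of $L$ have the same plan, then $h$ and $z$ order them in the same way;
2. $z'<0$ at every point, other than a foot, where the tangent is vertical;
3. at each foot, $h$ is greater at the outgoing end than at the incoming end.

We now come to the cuts. A region $|x-c|\le\varepsilon$ is a *strip* for a set-back link $L$ if $L$ meets it in arcs, transverse to the planes $x=\text{const}$, whose plans are disjoint graphs
$$1<f_1(x)<\dots<f_m(x),\qquad |x-c|\le\varepsilon .$$
We call these arcs the *strands* of the strip. Put $s_i=1$ if $x$ increases along the $i$th strand, and $s_i=-1$ otherwise.

The *$i$th tether* $t_i$ of the strip lies in the plane
$$x=c-s_i\,\varepsilon/(i+1).$$
It runs from the $i$th strand to the front with $y$ strictly decreasing, and it passes *below* strands $1,\dots,i-1$. The $x$–component of $\nu$ has the sign $s_i$ throughout. These conditions leave a convex set of choices. The planes have been placed so that the following holds.

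**Order condition.** *For $l<i$, the tether $t_i$ passes below the $l$th strand at a point which comes after the foot of $t_l$.*

A *cut* of $L$ is a set of tethers consisting of some pins and, for each of finitely many disjoint strips, an initial segment $t_1,\dots,t_j$ of its tethers, with $j\ge0$. Delete from $L$ the tethered strands of the strips, and a very short arc around the foot of each pin in the cut. The closures of the remaining components are the *pieces*.

Finally, call $\delta>0$ *small for $L$* if the following two conditions hold:

- any two points of $L$ at distance at most $2\delta$ are joined in $L$ by an arc of length at most $3\delta$;
- any two tangent vectors along an arc of length at most $5\delta$ make an acute angle.

For a compact family of links, every sufficiently small $\delta$ is small for all of them.

**Lemma 3.4.** *A cut is a braiding set in each of the following cases:*

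*(A) it contains a set $T$ of pins for which $(L,T)$ is descending;*

*(B) every piece is shorter than some $\delta$ which is small for $L$.*

**Proof.** Let $\Gamma$ be the opening without its vertical segments on the front. It consists of the pieces and the following arcs.

- For each tether $t_i$ of a strip there is an incoming arc $I_i$, which follows the strand to the foot and then the tether to the front. There is also an outgoing arc $O_i$, which returns along the tether and follows the rest of the strand.
- For each pin there are two segments parallel to the $y$–axis. We attach them at the two points near the foot with $y=1+\eta$, for a very small $\eta>0$.

The plan of $\Gamma$ has three kinds of double point:

- double points of the pieces;
- for $l<i$ in the same strip, the points where $I_i$ and $O_i$ pass below $O_l$ (here we use the order condition);
- the two segments of a pin, if their plans coincide. The outgoing one is then the higher, because the tangent at the foot does not point down.

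Keep the plan fixed. We may replace the height on $\Gamma$ by any function which orders the double points in the same way, and whose derivative has the same sign at vertical tangents. Linear interpolation is then an isotopy, and it extends to the segments on the front.

*Case (A).* On the pieces use $h$, rescaled to take values in $(\frac13,\frac23)$. Extend it as a strictly decreasing function over each $I_i$ and over the segments of the pins.

For each strip choose disjoint intervals $J_1>J_2>\cdots$ in $(\frac23,1)$. Along $O_i$ let the height decrease within $J_i$ until all the tether planes of the strip have been passed. Then let it fall to the initial value on the next piece.

All three kinds of double point keep their order. The new height decreases along every arc, so the opening is a braid.

*Case (B).* Suppose that points $a$ and $b$ of different pieces $A$ and $B$ have the same plan, with $a$ above $b$. We claim that all of $A$ is higher than all of $B$. This is clear if $a$ and $b$ are more than $2\delta$ apart. Otherwise $A$ and $B$ lie in one arc of length at most $5\delta$ which has a vertical chord. Every tangent of this arc makes an acute angle with the chord, suitably oriented. So $z$ is strictly monotone on the arc, and the claim follows. For the same reason, on any one piece either $p$ is an embedding or $z$ is strictly monotone.

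By the claim we can move the pieces into disjoint horizontal layers in $\frac13<z<\frac23$, replacing $z$ on each piece by an increasing affine function of $z$. Give the rest of $\Gamma$ heights by the rule used in (A).

Now remove from the rectangle $p(W)$ the following *notches*: the plans of the segments of the pins and, for each strip with $j\geq1$ tethers in the cut, the region $|x-c|\le\varepsilon$, $y\le f_j(x)$. The interiors of the pieces lie over the complement of the notches, and the rest of $\Gamma$ lies over the notches. So within its own layer, and away from the notches, a piece can move freely.

Let $A$ be a piece on which $p$ is not an embedding. Take an open round disc of radius $\delta$ about the plan of its midpoint. Intersect it with the open rectangle, remove the notches, and let $\Delta$ be the component containing the plan of the interior of $A$. Every notch is attached to the front edge, so $\Delta$ is simply connected. The ends of $p(A)$ are distinct points on the boundaries of notches. Hence the path $p(A)$ can be homotoped within $\Delta$, keeping its ends fixed, to an embedded arc. Since $z$ is strictly monotone on $A$, this homotopy lifts to an isotopy of $A$ in its layer.

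When this has been done for all such $A$, every piece has an embedded plan. We may then make the height decrease along each piece within its layer, and finish as in (A). $\Box$

**Lemma 3.5.**

*(i) Being descending is an open condition on pinned links.*

*(ii) The descending pinned links with opening $\beta$ form a non-empty path-connected space.*

*(iii) For each $L_o$–move from $\alpha$ to $\beta$ there are descending links $(L,T)$ and $(L,T\cup\{t\})$ with openings $\alpha$ and $\beta$, where $t$ gives the new pair of endpoints.*

**Proof.** (i) Keep the same $h$. Conditions 2 and 3 persist under a small perturbation, and by compactness so does condition 1 for pairs of points which are not close together on $L$. Close pairs with the same plan occur only near a vertical tangent. If this tangent is not at a foot, both $z$ and $h$ decrease there. If it is at a foot, it points up, and the two points lie on opposite sides of the foot because the minimum of $y$ is non-degenerate. Both $z$ and $h$ are then greater at the outgoing point.

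(ii) Retain only the plan, the feet and $h$. Then $(p,h)$ is an embedded union of descending arcs satisfying condition 3.

Conversely, given such data, the heights $z$ which complete them to a descending pinned link form a convex set. This set is non-empty. To see this, rescale $h$ into $(0,1)$ and take $z=h$ away from the feet. Near each foot, interpolate so that $z'>0$ at the foot and the incoming side lies below the outgoing side. By (i) and a partition of unity, it is therefore enough to connect the data.

Push the plan off $y=1$ except at the feet. Stretch $h$ near the ends of the arcs until each arc runs from height $1$ to height $0$; by condition 3 no self-intersection occurs. Now $(p,h)$ is a descending tangle, and the change of height in Lemma 3.4(A) shows that it represents $\beta$.

Every descending tangle can be put in this form, by pushing it into $y\ge1$ and bending its ends so that their plans join smoothly in non-degenerate minima. The same adjustment can be made along an isotopy. Artin's theorem now gives (ii).

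(iii) Represent $\alpha$ by data $(p,h)$ as in (ii). Pull the site of the move forward until it touches $y=1$, with $x'\ne0$ there, and choose $z=h$ near that point. Let $t$ be the pin at this point. Opening along $t$ is the given move. The plan has no double points near the foot of $t$, so we can secure condition 3 by raising $h$ near the outgoing end. $\Box$

It remains to find enough strips for a whole family.

**Lemma 3.6.** *Let $L_\lambda$ be a family of set-back links over a compact polyhedron $P$. After an arbitrarily small deformation through set-back links, which keeps the points with $y=1$ in that plane, there are a number $\delta$ small for every $L_\lambda$, finitely many disjoint regions $V_a$, and continuous functions $\varphi_a:P\to[0,1]$, such that:*

1. *$V_a$ is a strip for $L_\lambda$ whenever $\lambda$ lies in the support of $\varphi_a$;*
2. *every arc of length $\delta$ in $L_\lambda$ contains a strand of some $V_a$ with $\varphi_a(\lambda)=1$.*

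**Proof.** We first arrange that $x$ is constant on no arc of any $L_\lambda$, and that no two disjoint arcs transverse to the planes $x=\text{const}$ have the same plan. Use perturbations
$$x\mapsto x+u,\qquad y-1\mapsto(1+v)(y-1),$$
where $u$ and $v$ are small smooth functions on the links, continuous in $\lambda$. Either failure imposes infinitely many independent conditions on the jets of the link at one or two points with $y>1$. Since $P$ is finite-dimensional, multijet transversality shows that an open dense set of perturbations avoids the failures on any given compact set of such points or pairs. By Baire's theorem a dense set of perturbations avoids them altogether.

Now fix $\delta$, and consider one link $L_\lambda$. The values $c$ which are centres of strips are dense. Indeed the regular values of $x$ are open and dense. Over an interval of regular values the plan is a finite union of graphs in $y>1$, and any two of these agree only on a closed nowhere dense set.

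Divide $L_\lambda$ into arcs shorter than $\delta/3$. For each arc choose a strip having a strand in the interior of that arc. These strips have the same properties for all nearby parameters. Take a finite cover of $P$ by such neighbourhoods, and cut-off functions supported in them which equal $1$ on a smaller cover. Finally replace the finitely many strips by thinner strips inside them which are pairwise disjoint. $\Box$

Let $N$ bound the number of strands in these strips. Choose their tethers $t_{a,i}$ continuously in $\lambda$, which is possible by convexity, and give $t_{a,i}$ the *weight*
$$w_{a,i}=\max\bigl(0,\min(1,\,N\varphi_a-i+1)\bigr).\tag{1}$$
As $\varphi_a$ grows, the tethers of $V_a$ are switched on one after another. At most one of them has weight strictly between $0$ and $1$, and all have weight $1$ when $\varphi_a=1$.

## 4 Proof of Theorem 2.4

Let $X$ be the realization of the semi-simplicial space whose $q$–simplices are links $L$ with chains $T_0\subsetneq\dots\subsetneq T_q$ of braiding sets. To a point with barycentric coordinates $\tau_i$ we associate the weight function $w=\sum\tau_i1_{T_i}$. Thus a point of $X$ is a link with weighted tethers such that

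> $\{w\ge\rho\}$ is a braiding set for every $0<\rho\le1$.

Tethers of weight $0$ are ignored. Let $X^{\rm pin}$ be the part of $X$ formed by pinned links. Let $X^\square$ be the part where *every* set between $\{w=1\}$ and $\{w>0\}$ is a braiding set.

Opening sends a chain of braiding sets to a chain of non-identity morphisms of $\mathfrak B$. The preimage of a given chain is the space of tethered links whose opening is the braid with the most strands in that chain. By Lemma 3.2 it is weakly contractible. A map of semi-simplicial spaces which is a weak equivalence in each degree induces a weak equivalence of realizations [ER, Theorem 2.2]. Hence
$$X\to|\mathfrak B|,\qquad X^{\rm pin}\to|\mathfrak B|,\qquad X^\square\to\mathfrak M$$
are weak equivalences.

Let $F:X\to\mathcal L$ forget the tethers. We define $\mathcal C$ to be a homotopy section of $X\to|\mathfrak B|$ followed by $F$. It is unique up to homotopy, and it sends each braid to its closure. So we have to prove the assertions of the theorem for $F$ and for its restriction to $X^\square$.

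We may assume that a map from a compact polyhedron to $X$ is given locally by finitely many continuously varying tethers, with continuous weights in $[0,1]$. This is achieved by deforming $w$ to $\max(0,2w-1)$, which preserves $X^{\rm pin}$ and $X^\square$.

Call a point of $X^{\rm pin}$ *descending* if its pins of weight $1$ include a set $T$ for which $(L,T)$ is descending. By Lemma 3.4(A), such points lie in $X^\square$.

**Lemma 4.1.** *Let $k\ge0$, let $f:S^{k-1}\to X^{\rm pin}$, and let $G:D^k\to\mathcal L$ extend $Ff$. After a homotopy of the pair $(G,f)$, the map $G$ lifts to a map $D^k\to X$ extending $f$. If $f$ takes descending values, then the homotopy of $f$ and the lift can be taken in $X^\square$.*

**Proof.** Push the links $G(\lambda)$, for $\lambda$ in the interior of the disc, into $y>1$. The amount of the push can tend to zero at the boundary, where the links are already set back. Then apply Lemma 3.6 with $P=D^k$. The pins follow the deformation, and descending values remain descending by Lemma 3.5(i).

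Over $D^k$, give $G(\lambda)$ the tethers $t_{a,i}$ with the weights (1). Any set between $\{w=1\}$ and $\{w>0\}$ consists of initial segments, so it is a cut. It contains all the tethers of the strips with $\varphi_a(\lambda)=1$, so its pieces are shorter than $\delta$. By Lemma 3.4(B) we have lifted $G$ to $X^\square$.

It remains to join $f$ to the boundary of this lift without moving the links. We first switch on the strips and then switch off the pins. In each step $r$ runs from $0$ to $1$.

*Switching on the strips, in general.* Keep the weights of the pins, and give $t_{a,i}$ the weight $\min(r,w_{a,i})$. For $\rho>r$, the set $\{w\ge\rho\}$ is one of the original braiding sets of $f$. For $\rho\le r$, it is a cut containing all the tethers of the strips with $\varphi_a=1$, and Lemma 3.4(B) applies. So we stay in $X$.

*Switching on the strips, when $f$ is descending.* Use instead formula (1) with $r\varphi_a$ in place of $\varphi_a$. Any set between $\{w=1\}$ and $\{w>0\}$ is a cut containing a descending set of pins. By Lemma 3.4(A) we stay in $X^\square$.

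*Switching off the pins.* Multiply their weights by $1-r$. Any set between $\{w=1\}$ and $\{w>0\}$ is a cut with pieces shorter than $\delta$. By Lemma 3.4(B) we stay in $X^\square$. $\Box$

Since $X^{\rm pin}\to X$ is a weak equivalence, any map $S^{k-1}\to X$ can be deformed into $X^{\rm pin}$. The first part of Lemma 4.1 therefore shows that $F$ is a weak equivalence. This proves (a).

For (b), note that every component of $X^\square$ contains a descending point, by Lemma 3.5(ii). The second part of Lemma 4.1, with $k=0$ and $k=1$, shows that $X^\square\to\mathcal L$ is bijective on $\pi_0$. With $k\geq1$ arbitrary and $f$ constant at a descending point, it gives surjectivity on $\pi_k$.

Finally, every loop in $\mathfrak M$ is homotopic to an edge loop. Represent each edge as in Lemma 3.5(iii), letting the weight of $t$ vary between $0$ and $1$. At the vertices, join these paths using Lemma 3.5(ii). This shows that every loop in $X^\square$ is homotopic to a loop $f$ of descending points. If $Ff$ bounds a disc in $\mathcal L$, then Lemma 4.1 with $k=2$ shows that $f$ bounds a disc in $X^\square$. This gives injectivity on $\pi_1$, and Theorem 2.4 is proved. $\Box$

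Corollary 2.5 follows, since the fundamental groupoid of $\mathfrak M$ is presented by its 2–skeleton.

### 4.1 A comment on the squares

Two $L_o$–moves performed at different points of one braid diagram span a square. Define the *sign* of a move to be the change it makes in the exponent sum. Opposite sides of such a square then have equal signs.

Not all squares are of this kind. Read words downwards, and let the strand moving to the left be in front in $\sigma_i$. For $\beta=\sigma_2^{-1}\sigma_1\in B_3$ we have
$$\mathrm{cl}_3\beta=\sigma_1,\qquad \mathrm{cl}_2\beta=\mathrm{cl}_3(\sigma_2\beta\sigma_2^{-1})=\mathrm{cl}_3(\sigma_1\sigma_2^{-1})=\sigma_1,\qquad \mathrm{cl}_{\{2,3\}}\beta=1\in B_1.\tag{2}$$
Here opposite sides have opposite signs. We shall call such squares *twisted*. Proposition 5.2 shows that they cannot in general be left out.

**Remarks 4.2.** (1) Suppose that a construction assigns a group to each braid and an isomorphism to each $L_o$–move. By Corollary 2.5, these define a local system on $\mathcal L$, and hence actions of all motion groups, exactly when the squares commute. This is a braid counterpart of the naturality criterion for Heegaard diagrams in [JTZ].

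(2) We have not decided whether $\mathfrak M\to\mathcal L$ is injective on $\pi_k$ for $k\ge2$. Part (a) of the theorem uses all partial closures.

## 5 Extension to other 3–manifolds

### 5.1 Families of links in handlebodies

Fix a geometric braid $B$ on $m$ strands in the part $y>2$ of the box, with its endpoints on the lines $y=5/2$. The interior of $W\setminus B$ is an open handlebody of genus $m$. Let $\mathcal L_B$ be the space of oriented links in it.

Following [LR1], a braid in $W\setminus B$ is called a *mixed braid*. Partial closures and $L_o$–moves apply to its moving strands only. They define a category $\mathfrak B_B$ and a complex $\mathfrak M_B$ as before. Isotopy classes of links in a handlebody were described in [HL].

**Theorem 5.1.** *Lemma 2.2, Theorem 2.4 and Corollary 2.5 hold for $\mathfrak B_B$, $\mathfrak M_B$ and $\mathcal L_B$.*

**Proof.** After a level-preserving diffeomorphism supported in $y>2$, we may suppose that $B$ is vertical. Its plan is then a finite set. The proofs need the following changes only.

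In Lemma 2.2 the surface $S$ has $m$ further punctures, whose loops belong to $A$.

In Lemma 3.2, consider the fibration from tangles isotopic to $B\cup\beta$ to tangles isotopic to $B$. Both spaces are weakly contractible, and hence so is the fibre, which is the space we need. Artin's theorem holds with $B$ fixed, since the braid group of a punctured disc embeds in the ordinary braid group.

In Lemma 3.6 we choose the strips to miss $B$. We also take $\delta$ smaller than the distance from the plans of the links to the plan of $B$.

In Lemma 3.4 the changes of height cannot meet $B$. Neither can the homotopies in the regions $\Delta$, by the choice of $\delta$. $\Box$

For mixed braids we compute the sign of a move after deleting $B$.

**Proposition 5.2.** *In the solid torus, the relations given by twisted squares do not all follow from those given by the other squares.*

**Proof.** Consider the component of $\mathfrak M_B$ which corresponds to the trivial knot. In the infinite cyclic cover of the solid torus, the lifts of the front are indexed by $\mathbf Z$. A lift of the closure of a braid therefore assigns an integer *label* to each closing arc. Labels are inherited by partial closures, so labelled braids form a covering space of this component.

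To an edge of the covering assign the number $e\ell$, where $e$ is the sign of the move and $\ell$ is the label of the new closing arc. Around a square with labels $\ell$ and $\ell'$, these numbers add up to $0$ if the square is untwisted, and to $\pm2(\ell-\ell')$ if it is twisted. So it is enough to find a twisted square with $\ell\neq\ell'$.

Take the square (2), and add a fixed vertical strand at $y=1/2$ between positions $2$ and $3$. All four partial closures are still braids, since the isotopies involved take place behind this strand. Push the fixed strand back to $y=5/2$ by an ambient isotopy independent of $z$. The knot passes behind the fixed strand between closing arcs $2$ and $3$, so their labels differ by $1$. $\Box$

### 5.2 Links in closed 3–manifolds

Let $M$ be a closed connected orientable 3–manifold. By [Li], $M$ is obtained by integral surgery on the closure $\widehat B$ of a pure braid $B$; see [LR1, §5.2]. Let $H\subset M$ be the box $W$ with thin open tubes around $B$ removed.

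Let $\ell_i\subset\partial H$ be the oriented curve which runs down the $i$th tube with the surgery framing, then forward along the bottom, up the front and back along the top. Pushed slightly into $H$, it is the closure of a mixed braid $\lambda_i$ with one moving strand.

**Definition 5.3.** A *positive band move* on a mixed braid $\beta$ adjoins $\lambda_i$, running closer to $\partial H$ than $\beta$ does, and then adds a positive crossing at the top between $\lambda_i$ and a neighbouring moving strand. The endpoints of $\lambda_i$ may fall in any position among those of $\beta$.

This is a braid band move in the sense of [LR1], with the sign of the crossing prescribed.

**Theorem 5.4.** *Closure induces a bijection from the set of mixed braids, modulo $L_o$–moves and positive band moves, to the set of isotopy classes of oriented links in $M$.*

**Proof.** We first identify the complement of $H$ in $M$. The closing arcs of $B$ lie in the ball $S^3\setminus\operatorname{int}W$. There they cobound disjoint discs with the parts of the curves $\ell_i$ that lie on $\partial W$. Joining the $i$th disc to a meridian disc of the $i$th surgery torus gives a disc in $M\setminus\operatorname{int}H$ with boundary $\ell_i$. Because the framings are integers, cutting along these discs leaves a ball. So $M$ is obtained from $H$ by attaching 2–handles along the $\ell_i$, followed by a 3–handle.

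A band move changes the closure by a band sum with $\ell_i$, which is an isotopy across the $i$th 2–handle. Thus the map is well defined. It is onto by general position and Theorem 5.1.

Again by general position, links in $H$ which are isotopic in $M$ are related by isotopies in $H$ and slides over the 2–handles. Theorem 5.1 converts the isotopies in $H$ into $L_o$–moves.

A slide replaces a link $L$ by a band sum $L'$ of $L$ with $\ell_i$ or with its reverse. In the second case $L$ is, up to isotopy in $H$, a slide of $L'$ of the first kind. So we need only treat the first case.

Move the end of the band along $\ell_i$ to the part of $\ell_i$ on the front. The band is then a tether for $L$, except that at its end $\nu$ points down. Adding a half twist, of either sign, makes it a tether $t$. Drag $L$ along $t$ until $L$ is set back and $t$ is a pin. By Lemmas 3.6 and 3.4(B), $t$ belongs to a braiding set. Let $\beta$ be the opening of this set, and place $\lambda_i$ immediately beside the pair of endpoints given by $t$.

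A crossing between these two strands joins the closing arc of $t$ to $\ell_i$ by a half-twisted band. For one of the two choices of $t$, a positive crossing cancels the half twist that we added. The band move then takes $\beta$, whose closure is isotopic to $L$ in $H$, to a mixed braid whose closure is isotopic to $L'$ in $H$. $\Box$

**Remark 5.5.** For closed manifolds, including $S^3$, we claim only this classification up to isotopy. The relations among the moves and the higher homotopy groups have been determined here for $\mathbf R^3$ and for handlebodies.
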